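# The Sharp Threshold for Estimating a Regression Vector from Shuffled Responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** In shuffled linear regression, a unit vector in $\mathbb R^d$ must be estimated from $n$ Gaussian covariates and $n$ noisy responses given in an unknown order. We determine the signal-to-noise ratio at which this becomes possible, for every $d\to\infty$ with $d/n$ bounded away from $1$. The transition is all-or-nothing. It occurs where the information in the responses, minus an alignment cost, equals the cost of describing the vector to the precision of the noise. We then evaluate this balance. For $d=n^{\alpha}$ with $0<\alpha<1$, the critical signal-to-noise ratio is $\frac{2\pi}{\zeta(3/2)^2}\frac{\alpha^2}{1-\alpha}\,d^2\ln n$, far below what is needed to recover the order. For $d=\alpha n$ it is $n^{2/(1-\alpha)+o(1)}$.

## I. Introduction

Suppose that $n$ noisy linear measurements of an unknown vector are taken, and the record of which result belongs to which measurement is lost. How small must the noise be for the vector to be recoverable? Does the order have to be recovered along the way?

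This problem is known as *shuffled linear regression*, or *unlabeled sensing* [2], and it arises in record linkage and in header-free communication. The standard model is
$$y=\Pi X\beta+\sigma w, \tag{1}$$
where $X$ is an $n\times d$ standard Gaussian matrix, $\beta$ is a unit vector, $\Pi$ is a permutation matrix and $w$ is standard Gaussian noise. Only $X$ and $y$ are observed. We write $\mathrm{snr}=\sigma^{-2}$.

Recovery of the permutation is well understood. Pananjady, Wainwright and Courtade [3] showed that it needs an snr polynomial in $n$. For $d=o(n)$, Lufkin, Wu and Xu [4] located the thresholds at $n^4$ for exact recovery and $n^2$ for almost exact recovery.

Much less is known about estimating $\beta$. Hsu, Shi and Sun [5] proved that approximate recovery requires $\mathrm{snr}\ge c\min\{1,d/\ln\ln n\}$. For growing $d$, the sufficient conditions known to us come from recovering most of the permutation, so they require $\mathrm{snr}\ge n^{2-o(1)}$. For $d=\sqrt n$, for example, the threshold was placed only between a constant and about $n^2$.

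Our approach comes from the torn-paper channel. Ravi, Vahid and Shomorony [1] showed that the information carried by an unordered set of fragments has the form
$$F-A, \tag{2}$$
where $F$ is what the fragments would carry if they were in place and $A$ is an alignment cost. A long fragment pays $\ln n$ nats for its position. Fragments shorter than that convey only a histogram, which has few possible values.

Each response in (1) behaves like a fragment of length $\ln(1/\sigma)$ nats. Thus $F=\frac n2\ln(1+\mathrm{snr})$, and $A$ is the information that the responses spend on $\Pi$. The first main result of this paper is that estimation has a sharp transition at
$$F-A=d\ln(1/\sigma). \tag{3}$$
Above it, $\beta$ can be estimated with error $\sigma^{1-o(1)}$. Below it, no estimator is even correlated with $\beta$.

When $\sigma\ll1/n$ the fragments are long, and $F-A\approx n\ln(1/\sigma)-n\ln n$, as [1] suggests. When $\sigma\gg1/n$ they are short and $F-A=o(n)$. Such fragments can be discarded in a capacity calculation. For $d\ll n/\ln n$, however, this small remainder decides the threshold. The second main result computes it, including the constant. For $d=n^\alpha$, the two results together give the critical value
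$$\mathrm{snr}^*=\frac{2\pi}{\zeta(3/2)^2}\cdot\frac{\alpha^2}{1-\alpha}\,d^2\ln n, \tag{4}$$
where $2\pi/\zeta(3/2)^2\approx0.92$. To our knowledge, not even the exponent of $d$ in (4) was known before.

**Related Work:** From [1] we take the form (2) and the plan of splitting the output into parallel channels, bounding each by a count of histograms, and discarding those that do not matter. The histogram count goes back to [6]. The noisy torn-paper capacity conjectured in [1] is the subject of [7].

For a fixed candidate vector, our data form a *broken sample*. Bai and Hsing [8] computed the second moment of its likelihood ratio by expanding over cycles, and Lemma 2 is a truncated version of that calculation. Jiao, Wu and Xu [9] studied the limit of this ratio for a fixed joint law. Harchaoui, Liu and Pal [10] expanded posterior averages over matchings, also for a fixed law. We need $\sigma\to0$ jointly with $n$, and we use an exchange identity in the spirit of Stein [11].

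All-or-nothing transitions were proved for sparse regression by Reeves, Xu and Zadik [12], also with a truncated second moment. Detection in shuffled regression by low-degree polynomials is studied in [13]. Estimation from unmatched data in fixed dimension is studied in [14].

## II. The Threshold for Shuffled Regression

### A. Problem Setting

We consider (1) with $\|\beta\|=1$ and with $\sigma\le1$ known. Let
$$\rho=(1+\sigma^2)^{-1/2},\qquad v=\rho y .$$
A *broken sample with correlation $r$* consists of $n$ i.i.d. pairs of standard normal variables with correlation $r$, with the second coordinates listed in uniformly random order. For uniform $\Pi$ and a unit vector $b$, the pair $(Xb,v)$ is a broken sample with correlation $\rho\langle b,\beta\rangle$.

Let $\varphi_\tau$ be the $N(0,\tau)$ density and $\varphi=\varphi_1$. For $|r|<1$, the Mehler kernel is
$$K_r(u,z)=\varphi_{1-r^2}(z-ru)/\varphi(z). \tag{5}$$
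It is symmetric, and Gaussian integration gives
$$\int K_r(u,z')K_{r'}(z',z)\varphi(z')\,dz'=K_{rr'}(u,z), \tag{6}$$
$$K_r(z,z)\varphi(z)=\frac{\exp\left(-\frac{1-r}{1+r}\frac{z^2}{2}\right)}{\sqrt{2\pi(1-r^2)}},\qquad \int K_r(z,z)\varphi(z)\,dz=\frac1{1-r}. \tag{7}$$
The likelihood ratio of a broken sample against two independent samples is
$$L_r(u,v)=\frac1{n!}\sum_{\pi}\prod_{i=1}^nK_r(u_{\pi(i)},v_i). \tag{8}$$
It does not depend on the order of the entries of $u$ or of $v$.

For real $x>0$, define the histogram count
$$B(x)=\ln\binom{n+x}{n}=\sum_{\ell=1}^n\ln\Big(1+\frac x\ell\Big)\le n\ln\Big(1+\frac xn\Big)+x\ln\Big(1+\frac nx\Big). \tag{9}$$

**Notation:** Logarithms are natural, and $C,c$ are positive constants that may change from line to line. "Whp" means with probability tending to $1$. By passing to subsequences, we may always assume that either $n\sigma\to\infty$ (the *dense case*) or $n\sigma=O(1)$ (the *sparse case*).

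### B. The threshold

Let $u=X\beta$ and let $\Pi$ be uniform.

**Definition 1.** The *coverage* is the mutual information $F=I(u,\Pi;v)=\frac n2\ln(1+\mathrm{snr})$. The *alignment cost* is $A=I(\Pi;v\mid u)$, which lies in $[0,\ln n!]$.

By the chain rule,
$$I=I(n,\sigma):=F-A=I(u;v)=E\ln L_\rho(u,v). \tag{10}$$
By data processing, both $I$ and $A$ are nonincreasing in $\sigma$.

**Definition 2.** The *description cost* is $D=d\ln(1/\sigma)$.

**Theorem 1.** *Let $d\to\infty$, $\sigma\to0$ and $\limsup d/n<1$. Fix $\epsilon\in(0,1)$.*

*(i) If $F-A\ge(1+\epsilon)D$, there is an estimator such that, for every fixed $\gamma>0$, whp $\|\hat\beta-\beta\|\le\sigma^{1-\gamma}$. This holds uniformly over $\beta$ and $\Pi$.*

*(ii) If $F-A\le(1-\epsilon)D$ and $\beta,\Pi$ are uniformly distributed, then every unit-norm estimator satisfies $E\langle\hat\beta,\beta\rangle^2\to0$.*

Combining this with the formulas for $F-A$ in Section III gives explicit thresholds.

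**Corollary 1.** *Let $d\to\infty$ and fix $\epsilon\in(0,1)$. In rows (a) and (b) of Table I, consistent estimation is possible if $\mathrm{snr}\ge(1+\epsilon)\mathrm{snr}^*$, and the conclusion of Theorem 1(ii) holds if $\mathrm{snr}\le(1-\epsilon)\mathrm{snr}^*$. In row (c) the same is true with the factors $1\pm\epsilon$ applied to the exponent $2d/(n-d)$.*

**Table I: Critical signal-to-noise ratios**

| | Dimension | $\mathrm{snr}^*$ |
|---|---|---|
| (a) | $d\ln d=o(\ln n)$ | $\dfrac{6}{\pi^2}\,d\ln d$ |
| (b) | $\ln n=o(d\ln d)$ and $d=o(n/\ln n)$ | $\dfrac{2\pi}{\zeta(3/2)^2}\cdot\dfrac{d^2\ln^2(d/\sqrt{\ln n})}{\ln(n/(d\ln d))}$ |
| (c) | $n/\ln n=o(d)$ and $\limsup d/n<1$ | $n^2\cdot n^{2d/(n-d)}$ |

Corollary 1 is proved in Appendix A. The proof of Theorem 1 uses three lemmas, proved in Appendices B–D. The first says that the true vector has log-likelihood close to $I$. Set
$$\eta=1/\ln(1/\sigma),\qquad \rho_1=\rho(1-\eta^2\sigma^2/2).$$

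**Lemma 1.** *Let $n\to\infty$ and $\sigma\to0$.*

*(a) For a broken sample with correlation $\rho$, $\ln L_\rho(u,v)/I\to1$ in probability.*

*(b) If the noise level $\sigma'$ corresponds to a correlation in $[\rho_1,\rho]$, then $I(n,\sigma')=(1+o(1))I$.*

*(c) If $I\le D$ and $\limsup d/n<1$, then $\ln(1/\sigma)=O(\ln d)$.*

The other two lemmas control wrong candidates. Let $a=2\sqrt{\ln n}$ and $\mathcal G=\{\max_i|v_i|\le a\}$, so that $\Pr(\mathcal G)\ge1-2/n$. For $s\in(0,1]$, define the nonincreasing function
$$\Phi(s)=\min\{6/s^2,\ 6a/s,\ B(a/s)\}. \tag{11}$$

**Lemma 2.** *If $(u,v)$ is a broken sample with correlation $r$ and $(rr')^2\le1-s^2$, then $E[L_{r'}(u,v)\mathbf 1_{\mathcal G}]\le e^{\Phi(s)}$.*

**Lemma 3.** *Fix $\gamma\in(0,1)$. As $n\to\infty$ and $\sigma\to0$, we have $\Phi(\sigma^x)\le(x+o(1))I$ uniformly in $x\in[0,1-\gamma]$.*

For a unit vector $b$, we write $t(b)=\langle b,\beta\rangle$ and $s(b)=\sqrt{1-t(b)^2}$.

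### C. Achievability via a net

Let $\mathcal N$ be a maximal $\eta\sigma$-separated subset of the unit sphere. The estimator first finds
$$\hat b\in\arg\max_{b\in\mathcal N}L_{\rho_1}(Xb,v),$$
and then corrects its sign. It ignores the order of $v$, so we may take $\Pi$ uniform. We fix an arbitrary sequence of vectors $\beta$.

*A good candidate.* Some $b_0\in\mathcal N$ is within $\eta\sigma$ of $\beta$, so $r=\rho\,t(b_0)$ lies in $[\rho_1,\rho]$. The estimator does not know $r$, and we handle the mismatch by adding noise in the analysis. Put
$$q=\sqrt{\rho_1/r},\qquad \bar r=qr,\qquad v'=qv+\sqrt{1-q^2}\,w',$$
where $w'$ is an independent standard Gaussian vector. Then $(Xb_0,v')$ is a broken sample with correlation $\bar r\in[\rho_1,\rho]$. Since $q\bar r=\rho_1$, (6) gives
$$L_{\rho_1}(Xb_0,v)=E[L_{\bar r}(Xb_0,v')\mid X,v].$$
By Lemma 1(a) and (b), whp $\ln L_{\bar r}(Xb_0,v')\ge(1-o(1))I$. Hence, whp, this event has conditional probability at least $1/2$ given $(X,v)$. So there is a deterministic $\tau=(1-o(1))I$ such that whp
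$$\ln L_{\rho_1}(Xb_0,v)\ge\tau. \tag{12}$$

*Wrong candidates.* A point with $s(b)\le s''$ is within $2s''$ of $\beta$ or $-\beta$. For $s''\ge\sigma$, a volume comparison shows that $\mathcal N$ has at most $2(6s''/(\eta\sigma))^d$ such points. Note that $d\ln(6/\eta)=o(D)=o(I)$.

By Lemma 2 and Markov's inequality, the probability that $\mathcal G$ holds and some $b\in\mathcal N$ with $s'\le s(b)\le s''$ has log-likelihood at least $\tau$ is at most
$$\exp\big(d\ln(s''/\sigma)+\Phi(s')-I+o(I)\big). \tag{13}$$
We use this bound twice, together with $I-D\ge\epsilon I/2$.

First, fix $\gamma\in(0,1)$ and cut $[0,1-\gamma]$ into finitely many intervals $[x,x']$ of length at most $\epsilon\gamma/4$. Take $s'=\sigma^{x'}$ and $s''=\sigma^x$. By Lemma 3, the exponent in (13) is at most
$$-(1-x)(I-D)+(x'-x)I+o(I)\le-\epsilon\gamma I/4+o(I).$$
With (12), this shows that whp $s(\hat b)\le\sigma^{1-\gamma}$.

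Second, take $s''=1$ and $s'=d^{-1/2}\eta^{1/4}$. Then $\Phi(s')\le6d\eta^{-1/2}=o(D)$, so (13) again tends to $0$. Thus $\sqrt d\,s(\hat b)\to0$ in probability.

*The sign.* Let $g=n^{-1/2}X^{\mathsf T}\mathbf 1\sim N(0,I_d)$ and $S=n^{-1/2}\sum_iy_i$. Then $S=\langle g,\beta\rangle+O_P(\sigma)$, and $\langle g,\beta\rangle$ is standard normal. Write $\hat b=\pm\beta+e$ with $\|e\|\le2s(\hat b)$. We have $|\langle g,e\rangle|\le2\|g\|s(\hat b)\to0$ in probability. Therefore
$$\hat\beta=\operatorname{sign}(S\langle g,\hat b\rangle)\,\hat b$$
has the correct sign whp, and then $\|\hat\beta-\beta\|\le2\sigma^{1-\gamma}$. Since $\gamma$ is arbitrary, this proves Theorem 1(i).

### D. Converse

Let $\mu$ be the uniform law on the sphere, and let $Q$ be the law under which $X$ and $v$ are independent and standard Gaussian. Write $L(b)=L_\rho(Xb,v)$.

Given $\beta$, the data have density $L(\beta)$ with respect to $Q$. Their overall density is $Z=\int L(b)\,\mu(db)$, and the posterior is $L(b)\mu(db)/Z$. Moreover,
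$$\Pr(Z<e^{-\sqrt d})=E_Q\big[Z\mathbf 1_{\{Z<e^{-\sqrt d}\}}\big]\le e^{-\sqrt d}.$$

Fix $t_0\in(0,1)$. We show that whp the integral of $L(b)$ over $\{|t(b)|\ge t_0\}$ is at most $e^{-cd}$. Under $\mu$, the variable $t(b)$ has density at most $\sqrt d\,s(b)^{d-3}$ on $[-1,1]$. We cover the region by three ranges of $s=s(b)$.

*Range 1: $s\le\sigma^{1-\epsilon/2}$.* For every $b$ we have $E[L(b)/L(\beta)\mid\beta]=E_QL(b)=1$. By Markov's inequality, whp the integral over this range is at most $e^dL(\beta)$ times its $\mu$-measure. By Lemma 1(a), this is whp at most
$$2\sqrt d\,\exp\big(d+(1-\epsilon+o(1))D-(1-\epsilon/2)(1-3/d)D\big)\le e^{-\epsilon D/3}.$$

In the other two ranges, Lemma 2 bounds the expectation of the integral on $\mathcal G$ by $2\sqrt d\,\sup s^{d-3}e^{\Phi(s)}$.

*Range 2: $\sigma^{1-\epsilon/2}<s<d^{-1/4}$.* Write $s=\sigma^x$. By Lemma 1(c), $x$ is at least a positive constant $x_0$. Lemma 3 gives
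$$\ln\big(s^{d-3}e^{\Phi(s)}\big)\le-x(1-3/d)D+(x+o(1))(1-\epsilon)D\le-\epsilon x_0D/2.$$

*Range 3: $s\ge d^{-1/4}$ and $|t|\ge t_0$.* Here $s^{d-3}e^{\Phi(s)}\le\exp(-t_0^2(d-3)/2+6\sqrt d)$.

Since $D/d\to\infty$, Markov's inequality gives the claim. So the posterior mass of $\{|t(b)|\ge t_0\}$ tends to $0$ in probability. As $t_0$ is arbitrary, a posterior sample $\beta'$ satisfies $E\langle\beta,\beta'\rangle^2\to0$.

Finally, let $M=E[\beta\beta^{\mathsf T}\mid X,y]$. For any unit-norm estimator,
$$E\langle\hat\beta,\beta\rangle^2=E[\hat\beta^{\mathsf T}M\hat\beta]\le\big(E\|M\|_{\rm F}^2\big)^{1/2}=\big(E\langle\beta,\beta'\rangle^2\big)^{1/2}\to0 .$$
This proves Theorem 1(ii).

## III. The Information in a Broken Sample

We now evaluate $I=F-A$. Nothing in this section depends on Theorem 1 or Lemmas 1–3. In the dense case, put
$$\lambda=\ln(n\sigma),\qquad\Lambda=\min\{\sigma^{-2},\sqrt\lambda/\sigma\},\qquad I^*=\frac1{2\sigma^2}\sum_{j\ge1}\frac{\operatorname{erf}\big(\sigma\sqrt{j\lambda/2}\big)}{j^2}. \tag{14}$$
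The $j$th term of $I^*$ is at most $C\Lambda j^{-3/2}$, and the first is at least $c\Lambda$. So $I^*$ is of order $\Lambda$, and $\Lambda\ge1/\sigma$ eventually.

**Theorem 2.** *Let $n\to\infty$ and $\sigma\to0$.*

*(i) If $n\sigma\to\infty$, then $E|\ln L_\rho(u,v)-I^*|=o(I^*)$. In particular, $I=(1+o(1))I^*$.*

*(ii) If $n\sigma\le1$, then $I=n\ln\frac1{n\sigma}+O(n)$.*

By dominated convergence,
$$I^*\sim\frac{\pi^2}{12\sigma^2}\ \text{ if }\sigma^2\lambda\to\infty,\qquad I^*\sim\frac{\zeta(3/2)}{\sqrt{2\pi}}\,\frac{\sqrt\lambda}{\sigma}\ \text{ if }\sigma^2\lambda\to0. \tag{15}$$

### A. Parallel channels and the histogram bound

Since $L_\rho$ ignores order, we may label the sample so that the pairs $(u_i,v_i)$ are i.i.d. We reveal the multiset $\{u_i\}$ first, and then $v_1,v_2,\dots$ one at a time. Let $\mathcal F_m$ be generated by the multiset and $v_1,\dots,v_m$. For $0\le m<n$, write $\ell=n-m$ and $\theta=m/n$.

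Given $\mathcal F_m$, the next response has density $R_m(z)\varphi(z)$, where by symmetry
$$R_m(z)=E\Big[\frac1\ell\sum_{i>m}K_\rho(u_i,z)\,\Big|\,\mathcal F_m\Big].$$
With $\psi(x)=x\ln x-x+1\ge0$, we obtain
$$\ln L_\rho=\sum_m\ln R_m(v_{m+1}),\qquad \Delta_m:=E[\ln R_m(v_{m+1})\mid\mathcal F_m]=\int\psi(R_m(z))\varphi(z)\,dz. \tag{16}$$

We treat each location $z$ as a separate channel. Let
$$\kappa(z)=\frac1{\sigma\varphi(z)},\qquad N(z)=\frac n{\kappa(z)} .$$
Thus $N(z)$ is roughly the number of sample points in a cell of width $\sigma$ at $z$. Since $1-\rho^2\ge\sigma^2/2$, (5) gives
$$K_r(u,z)\le\kappa(z)\qquad\text{for }0\le r\le\rho. \tag{17}$$
So $K_\rho(u_i,z)$ has mean $1$ and variance at most $\kappa(z)$. Jensen's inequality gives $E[R\ln R]\le\ln E[R^2]$ whenever $R\geq 0$ has mean $1$. Hence
$$E\psi(R_m(z))\le\ln\big(1+E(R_m(z)-1)^2\big)\le\ln(1+\kappa(z)/\ell). \tag{18}$$
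Summing over $m$ yields a count of histograms:
$$\sum_mE\psi(R_m(z))\le B(\kappa(z)). \tag{19}$$

This proves Theorem 2(ii). Indeed, when $n\sigma\le1$, (9) and (19) give
$$I\le n+n\int\varphi(z)\ln\frac{2}{N(z)}\,dz=n\ln\frac1{n\sigma}+O(n),$$
while $I\ge F-\ln n!\ge n\ln\frac1{n\sigma}$.

### B. The exact constant via linear prediction

Now let $n\sigma\to\infty$. The bound (19) loses a logarithmic factor where $N(z)$ is large. There we show that $R_m$ is nearly a linear function of the revealed data.

Define $z_0>0$ by $N(z_0)=\lambda^{10}$, so that $z_0\sim\sqrt{2\lambda}$. For $|z|\le z_0$ we have $N(z)\ge\lambda^{10}e^{z_0(z_0-|z|)/2}$, and therefore
$$\int_{|z|\le z_0}N(z)^{-p}\,dz\le C\lambda^{-10p}\qquad\text{for }p\in\{1/2,1\}. \tag{20}$$
Let $\|\cdot\|_0$ be the norm of $\mathcal H=L^2([-z_0,z_0],\varphi)$. Put $J=\lceil\lambda^4\rceil$ and
$$\Gamma_j=\int_{|z|\le z_0}\big(K_{\rho^{2j}}(z,z)-1\big)\varphi(z)\,dz .$$
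The next two lemmas are proved in Appendices E and F.

**Lemma 4.** *For all $j$, $0\le\Gamma_j\le C\Lambda/\sqrt j$. For fixed $j$, $\Gamma_j=\operatorname{erf}(\sigma\sqrt{j\lambda/2})/(j\sigma^2)+o(\Lambda)$.*

**Lemma 5.** *For large $n$, there are $\mathcal F_m$-measurable random elements $G_m$ of $\mathcal H$ such that*

*(a) $E\|R_m-1-G_m\|_0^2\le\mathcal E/\ell$, where $\mathcal E=C\Lambda/\lambda^2$;*

*(b) $nE\|G_m\|_0^2=\sum_{j\le J}\theta^{j-1}\Gamma_j-\sum_{J<j\le2J}\theta^{j-1}\Gamma_j$;*

*(c) $\operatorname{Var}\|G_m\|_0^2\le(3/\ell)\,E\|G_m\|_0^2$.*

Let $\delta=\max\{1/\lambda,\sigma\}$, which tends to $0$. Call step $m$ *early* if $\ell\ge\delta n$, and *late* otherwise.

Whether we sum over all steps or only the early ones, $\frac1n\sum_m\theta^{j-1}$ is at most $1/j$, and it tends to $1/j$ for fixed $j$. Lemmas 4 and 5(b) and dominated convergence then give
$$\sum_{\rm early}E\|G_m\|_0^2=2I^*+o(\Lambda),\qquad\sum_{\rm late}E\|G_m\|_0^2=o(\Lambda). \tag{21}$$
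We evaluate $\sum_m\Delta_m$ in three parts, and then return to $\ln L_\rho$.

*Outer locations.* By (9),
$$\varphi B(\kappa)\le\sigma^{-1}\big[N\ln(1+1/N)+\ln(1+N)\big]\le C\sigma^{-1}\ln(1+\sqrt N).$$
For $|z|>z_0$ we have $N(z)\le\lambda^{10}e^{-z_0(|z|-z_0)}$. So (19) gives
$$\sum_m\int_{|z|>z_0}E\psi(R_m)\,\varphi\,dz\le\frac{C\ln^2\lambda}{\sigma z_0}=o(\Lambda). \tag{22}$$

*Late steps.* Apply the first inequality of (18), together with
$$(R_m-1)^2\le2G_m^2+2(R_m-1-G_m)^2\quad\text{and}\quad\ln(1+x+x')\le x+\ln(1+x').$$
Jensen's inequality in $z$ and Lemma 5(a) then give
$$\sum_{\rm late}\int_{|z|\le z_0}E\psi(R_m)\,\varphi\,dz\le2\sum_{\rm late}E\|G_m\|_0^2+B(2\mathcal E)=o(\Lambda). \tag{23}$$
The last step uses (21) and (9): since $n/\mathcal E\le C\lambda^2e^\lambda$, we have $B(2\mathcal E)=O(\mathcal E\lambda)=O(\Lambda/\lambda)$.

*Early steps.* For $|z|\le z_0$ we have $\kappa/\ell\le1/(\delta N)\le1$. By conditional Jensen and (17),
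$$E(R_m-1)^4\le3\kappa^2/\ell^2+\kappa^3/\ell^3\le4\kappa^2/\ell^2 .$$
Hence $E|R_m-1|^3\le C(\kappa/\ell)^{3/2}$, and (20) gives
$$\sum_{\rm early}\int_{|z|\le z_0}E|R_m-1|^3\varphi\,dz\le\frac C{\sigma\sqrt\delta}\int_{|z|\le z_0}N^{-1/2}dz=o(\Lambda). \tag{24}$$
For $x\ge0$ we have $|\psi(x)-(x-1)^2/2|\le|x-1|^3$. So this part of $\sum_m\Delta_m$ equals $\frac12\sum_{\rm early}\|R_m-1\|_0^2$, up to $o(\Lambda)$ in $L^1$.

By Lemma 5(a),
$$\sum_{\rm early}E\|R_m-1-G_m\|_0^2\le\mathcal E(1+\ln\lambda)=o(\Lambda).$$
By Cauchy–Schwarz and (21), we may therefore replace $R_m-1$ by $G_m$. By Lemma 5(c) and Cauchy–Schwarz,
$$\sum_{\rm early}\big(\operatorname{Var}\|G_m\|_0^2\big)^{1/2}\le C\sqrt{\Lambda(1+\ln(1/\sigma))}=o(\Lambda),$$
so we may also replace $\|G_m\|_0^2$ by its mean. Together with (21)–(23), this shows that
$$E\Big|\sum_m\Delta_m-I^*\Big|=o(\Lambda).$$

*Fluctuations.* In (16), split $\ln R_m(v_{m+1})$ using $\ln x=\min\{\ln x,1\}+(\ln x-1)^+$.

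Since $x\min\{\ln x,1\}^2\le C\psi(x)$, the first parts, centered given $\mathcal F_m$, are martingale differences with total variance at most $C\sum_mE\Delta_m=O(\Lambda)$.

For the second parts, $x(\ln x-1)^+\le\min\{\psi(x),|x-1|^3\}$. They are nonnegative, and their total mean is $o(\Lambda)$ by (22)–(24).

Thus $E|\ln L_\rho-\sum_m\Delta_m|=o(\Lambda)$. This proves Theorem 2(i).

## IV. Conclusion

The regression vector in (1) becomes recoverable when coverage minus alignment cost exceeds $d\ln(1/\sigma)$. For $d\le n^{1-c}$, this happens at a noise level polynomially larger than the one needed to recover the order.

Three questions remain. When $d$ is of order $n/\ln n$, Theorem 1 applies, but we have no closed form for $F-A$. Our estimator takes exponential time, and we do not know what snr efficient estimators need. Finally, we assumed a Gaussian design and known values of $\|\beta\|$ and $\sigma$. The factor $\sqrt\lambda$ in (15) is proportional to the width of the region that the sample fills densely, so we expect the threshold to depend on the tails of the design.

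## Appendix A: Proof of Corollary 1

An estimator can always add noise to $y$. So it suffices to treat the two boundary values of snr in each row. Below, $k>0$ is a fixed constant.

*Row (a).* Let $\sigma^{-2}=kd\ln d$. Then $\lambda\sim\ln n$ and $\sigma^2\lambda\to\infty$. By (15), $I\sim\frac{\pi^2}{12}kd\ln d$, while $D\sim\frac12d\ln d$. Hence $I/D\to k\pi^2/6$.

*Row (b).* Put $\lambda_0=\ln(n/(d\ln d))$ and $h_0=\ln(d/\sqrt{\ln n})$. The assumptions give $\lambda_0\to\infty$ and $(\frac12-o(1))\ln d\le h_0\le\ln d$.

Let $1/\sigma=kdh_0/\sqrt{\lambda_0}$. Then $\lambda=\lambda_0+\frac12\ln\lambda_0+O(1)\sim\lambda_0$, and $\sigma^2\lambda=O\big((\ln n/(d\ln d))^2\big)\to0$. Also
$$\ln(1/\sigma)=h_0+\tfrac12\ln(\ln n/\lambda_0)+O(\ln\ln d)\sim h_0,$$
because the middle term is $O(1)$ when $d\le\sqrt n$ and $O(\ln\ln d)$ otherwise. By (15), $I/D\to k\zeta(3/2)/\sqrt{2\pi}$.

*Row (c).* Let $\ln\frac1{n\sigma}=kd\ln n/(n-d)$, which tends to infinity. Theorem 2(ii) gives
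$$\frac ID\sim\frac{kn}{kn-(k-1)(n-d)}.$$
This stays bounded away from $1$, above it if $k>1$ and below it if $k<1$.

In each row, Theorem 1 completes the proof. ∎

## Appendix B: Proof of Lemma 1

*Dense case.* Part (a) is Theorem 2(i).

For (b), note that
$$1-\rho_1^2\le(1+2\eta^2)(1-\rho^2),$$
so $\sigma'\sim\sigma$. Since erf is concave and increasing on $[0,\infty)$ and vanishes at $0$, this changes $I^*$ by a factor $1+o(1)$.

For (c), we have $c/\sigma\le I\le d\ln(1/\sigma)$, which gives $\ln(1/\sigma)=O(\ln d)$.

*Sparse case.* For large $n$,
$$I\ge\max\Big\{\frac n{\ln n},\ n\ln\frac1{n\sigma}\Big\}. \tag{25}$$
The first bound follows from $I\ge I(n,(\ln n)/n)$ and Theorem 2(i). The second follows from $A\le\ln n!$.

For (a), take the pairs i.i.d., and let $L'$ be the statistic (8) computed from the first $n-1$ pairs. Put
$$V=\frac{L_\rho}{K_\rho(u_n,v_n)L'}.$$
Keeping only the permutations that fix $n$ shows that $V\ge1/n$.

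The law of the pairs has density $\prod_iK_\rho(u_i,v_i)$ with respect to the law $Q$ of independent samples. Symmetrizing over $u_1,\dots,u_{n-1}$ gives $EV=E_Q[L'\cdot L_\rho/L']=1$. Since $\ln^2x\le x$ for $x\ge1$, we get $E\ln^2V\le\ln^2n+1$. By (5), $E\ln^2K_\rho(u_n,v_n)\le C\ln^2(1/\sigma)$.

The Efron–Stein inequality [15] states that, for a function $f$ of independent variables, $\operatorname{Var}f\le\sum_iE(f-f_i)^2$ whenever $f_i$ does not depend on the $i$th variable. It gives
$$\operatorname{Var}\ln L_\rho\le Cn\ln^2(1/\sigma).$$
This is $o(I^2)$, by the first bound in (25) if $\sigma\ge n^{-2}$ and by the second otherwise.

For (b), $A$ is nonincreasing in $\sigma$, so $I$ drops by no more than $F$ does. Thus
$$0\le I-I(n,\sigma')\le\tfrac n2\ln(1+2\eta^2)=O(n/\ln^2n)=o(I).$$

For (c), the second bound in (25) gives $(n-d)\ln(1/\sigma)\le n\ln n$, so $\ln(1/\sigma)=O(\ln n)$. The first bound then gives $d\ge cn/\ln^2n$. ∎

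## Appendix C: Proof of Lemma 2

Let $t=\sqrt{1-s^2}$. We first show that, for any $a\ge1$,
$$\min\Big\{\frac{t^j}{1-t^j},\ \frac a{\sqrt{1-t^{2j}}}\Big\}\le\frac2{\sqrt j}\min\Big\{\frac1{s^2},\ \frac as\Big\}. \tag{26}$$
Since $1-t^j\ge j(1-t)t^j$ and $1-t\ge s^2/2$, the first term on the left is at most $2/(js^2)$. This gives the bound $2/(\sqrt j s^2)$, and it gives the bound $2a/(s\sqrt j)$ when $js^2>1$. When $js^2\le1$, we have $1-t^{2j}\ge js^2/2$, so the second term is at most $2a/(s\sqrt j)$.

Now take the pairs i.i.d., expand (8), and integrate out the $u_i$ using (6):
$$E[L_{r'}\mathbf 1_{\mathcal G}]=\frac1{n!}\sum_\pi\int_{[-a,a]^n}\prod_iK_{rr'}(v_i,v_{\pi(i)})\varphi(v_i)\,dv .$$
The integral factors over the cycles of $\pi$. In each cycle, keep the constraint on one variable and drop the others. By (6) and (7), a cycle of length $j$ contributes at most
$$\int_{-a}^aK_{(rr')^j}(z,z)\varphi(z)\,dz\le\tau_j:=\min\Big\{\frac1{1-t^j},\ \frac a{\sqrt{1-t^{2j}}}\Big\},$$
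and $\tau_j\ge1$.

By the cycle index formula, the expectation is at most the coefficient of $x^n$ in
$$\exp\Big(\sum_j\frac{\tau_jx^j}{j}\Big)=\frac1{1-x}\exp\Big(\sum_j\frac{(\tau_j-1)x^j}{j}\Big).$$
The last exponential has nonnegative coefficients, so this coefficient is at most $\exp(\sum_j(\tau_j-1)/j)$. By (26) and $2\zeta(3/2)<6$, the exponent is at most $6\min\{s^{-2},a/s\}$.

Alternatively, $\tau_j\le a/s$ for all $j$. So the coefficient is at most that of $(1-x)^{-a/s}$, which is at most $e^{B(a/s)}$. ∎

## Appendix D: Proof of Lemma 3

Let $s=\sigma^x$, so that $s\ge\sigma^{1-\gamma}$.

In the dense case, $a^2=4\lambda+4\ln(1/\sigma)$. Therefore
$$\Phi(s)\le6\sigma^\gamma\min\{\sigma^{-2},a/\sigma\}\le C\sigma^\gamma\sqrt{\ln(1/\sigma)}\,\Lambda=o(I).$$

In the sparse case, suppose first that $\sigma\ge n^{-1-\gamma}$. Then $\Phi(s)\le6an^{1-\gamma^2}$, which is $o(I)$ by (25).

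Otherwise (25) gives $I\ge n\ln\frac1{n\sigma}\ge\gamma n\ln n$. By (9),
$$\Phi(s)\le n\Big(\ln\frac1{n\sigma^x}\Big)^++n(1+\ln(1+a))\le xn\ln\frac1{n\sigma}+o(I)\le(x+o(1))I .\qquad∎$$

## Appendix E: Proof of Lemma 4

For $r\ge0$, (6) and Jensen's inequality give $K_r(z,z)=\int K_{\sqrt r}(z',z)^2\varphi(z')\,dz'\ge1$. So $\Gamma_j\ge0$, and extending the integral to the whole line can only increase it.

By (7), $\Gamma_j$ is therefore at most the left side of (26) with $t=\rho^2$ and $a=z_0$. Since $1-\rho^4\ge\sigma^2/2$ and $z_0\le\sqrt{2\lambda}$, we get $\Gamma_j\le C\Lambda/\sqrt j$.

With $r=\rho^{2j}$, (7) also gives
$$\Gamma_j=\frac1{1-r}\operatorname{erf}\Big(z_0\sqrt{\frac{1-r}{2(1+r)}}\Big)+O(1).$$
For fixed $j$ we have $1-r\sim j\sigma^2$ and $z_0\sim\sqrt{2\lambda}$. The second claim follows. ∎

## Appendix F: Proof of Lemma 5

Fix $m$ and $z$. Let $Tf(u)=\int K_\rho(u,z')f(z')\varphi(z')\,dz'$, a self-adjoint contraction of $L^2(\varphi)$. Norms and inner products without a subscript are those of $L^2(\varphi)$. Define
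$$f_j=K_{\rho^{2j-1}}(\cdot,z)-1,\qquad h=\sum_{j=1}^J\theta^{j-1}f_j .$$
These functions have mean zero. By (6),
$$T^2f_j=f_{j+1},\qquad\langle f_i,f_j\rangle=K_{\rho^{2(i+j-1)}}(z,z)-1,\qquad h-\theta T^2h=f_1-\theta^Jf_{J+1}. \tag{27}$$
The predictor is
$$G_m(z)=\frac1n\sum_{i\le n}h(u_i)-\frac1n\sum_{k\le m}Th(v_k),$$
which is $\mathcal F_m$-measurable.

**Part (a).** For $i>m$ and $k\le m$, let
$$\omega_{ik}=(h(u_i)-h(u_k))\,K_\rho(u_i,v_k).$$
We claim that $E[\omega_{ik}\mid\mathcal F_m]=0$. In the joint density of $(u_1,\dots,u_n,v_1,\dots,v_m)$, the only factor that is not symmetric in $u_i$ and $u_k$ is $K_\rho(u_k,v_k)$. Multiplying it by $\omega_{ik}$ gives a function that changes sign when $u_i$ and $u_k$ are exchanged. Every $\mathcal F_m$-measurable function is unchanged by this exchange, and the claim follows.

The projections of $\omega_{ik}$ are
$$E[\omega_{ik}\mid u_i]=(h-T^2h)(u_i),\qquad E[\omega_{ik}\mid u_k,v_k]=Th(v_k)-h(u_k),$$
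and both have mean zero. Let $\tilde\omega_{ik}$ be $\omega_{ik}$ minus these two projections. The $\tilde\omega_{ik}$ are uncorrelated and satisfy $E\tilde\omega_{ik}^2\le E\omega_{ik}^2$.

Using the last identity in (27) and $(1-\theta)/\ell=1/n$, we obtain
$$\frac1\ell\sum_{i>m}f_1(u_i)-\frac1{\ell n}\sum_{i,k}\omega_{ik}=G_m(z)+\frac{\theta^J}\ell\sum_{i>m}f_{J+1}(u_i)-\frac1{\ell n}\sum_{i,k}\tilde\omega_{ik}.$$
Given $\mathcal F_m$, the left side has conditional mean $R_m(z)-1$. Hence
$$E\big(R_m(z)-1-G_m(z)\big)^2\le\frac2\ell\Big(\|f_{J+1}\|^2+\frac{E\omega_{ik}^2}n\Big). \tag{28}$$

To bound $E\omega_{ik}^2$, let $p=K_r(\cdot,z)$ with $0<r\le\rho$. By (6),
$$E[p(u_i)^2K_\rho(u_i,v_k)^2]=E[p(u_i)^2K_{\rho^2}(u_i,u_i)],$$
$$E[p(u_k)^2K_\rho(u_i,v_k)^2]=E[p(u_k)^2K_{\rho^2}(v_k,v_k)].$$
We show that both quantities are at most $3\kappa(z)^2$.

- Suppose $r<1/2$. Then $p\le1/\varphi(z)=\sigma\kappa(z)$ by (5). By (7), both quantities are at most $\sigma^2\kappa^2/(1-\rho^2)\le2\kappa^2$.
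- Suppose $r\ge1/2$. By (17), $K_{\rho^2}(z',z')\varphi(z')\le1/\sigma$, and by (5), $\int\varphi(u)K_\rho(u,z')\,dz'=1/\rho$. So both quantities are at most $(\sigma\rho)^{-1}\int p(u)^2\,du$. Also $\int p^2\,du\le\kappa\int p\,du=\kappa/(r\varphi(z))\le2\sigma\kappa^2$, and $2/\rho\le3$.

The constant terms of $h$ cancel in $\omega_{ik}$, so the triangle inequality gives $E\omega_{ik}^2\le12J^2\kappa(z)^2$.

Now integrate (28) over $|z|\le z_0$ against $\varphi$. By (27), (20) and Lemma 4,
$$E\|R_m-1-G_m\|_0^2\le\frac2\ell\Big(\Gamma_{2J+1}+\frac{12J^2}\sigma\int_{|z|\le z_0}\frac{dz}{N(z)}\Big)\le\frac{C\Lambda}{\ell\lambda^2}.$$

**Part (b).** The pairs are independent, and $E[h(u_k)\mid v_k]=Th(v_k)$. Therefore
$$nE\,G_m(z)^2=\|h\|^2-\theta\|Th\|^2=\langle h,\ f_1-\theta^Jf_{J+1}\rangle .$$
Expanding with (27) and integrating over $|z|\le z_0$ gives the formula.

**Part (c).** Write $G_m=\sum_i\xi_i$, where $\xi_i\in\mathcal H$ collects the terms that depend on $(u_i,v_i)$. The $\xi_i$ are independent and centered. Let $\Sigma$ be the covariance operator of $G_m$, so that $\operatorname{tr}\Sigma=\sum_iE\|\xi_i\|_0^2=E\|G_m\|_0^2$. Expanding the square gives
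$$\operatorname{Var}\|G_m\|_0^2\le\sum_iE\|\xi_i\|_0^4+2\operatorname{tr}\Sigma^2. \tag{29}$$

Each $n\xi_i$ is a combination, with coefficients in $[-1,1]$, of at most $2J$ functions $K_r(u,\cdot)-1$ with $0<r\le\rho$. By (17), each of these has squared norm at most $\kappa(z_0)+1\le2n/\lambda^{10}$. Hence
$$\|\xi_i\|_0^2\le\frac{8J^2}{n\lambda^{10}}\le\frac1n,$$
and the first term of (29) is at most $(\operatorname{tr}\Sigma)/n$.

For the second term, take $g\in\mathcal H$, extend it by zero, and let $g_0$ be $g$ minus its mean. The inner product of $G_m$ with $g$ has the same form as $G_m(z)$, with $h$ replaced by
$$h_g=\sum_{j\le J}\theta^{j-1}T^{2j-1}g_0 .$$
As in part (b), its variance is $\frac1n\langle h_g,(1-\theta T^2)h_g\rangle$. For $x\in[-1,1]$,
$$\frac{x^2\big(1-(\theta x^2)^J\big)^2}{1-\theta x^2}\le\frac1{1-\theta}.$$
By the spectral theorem, the variance is therefore at most $\|g\|_0^2/(n(1-\theta))=\|g\|_0^2/\ell$. So $\Sigma$ has operator norm at most $1/\ell$, and $\operatorname{tr}\Sigma^2\le(\operatorname{tr}\Sigma)/\ell$. Substituting into (29) proves (c). ∎
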